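# Wiggly energies in several dimensions: when is there an effective dissipation potential?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dondl, Frenzel and Mielke proved that a scalar gradient system with a wiggly energy converges, in the relaxed EDP sense, to a gradient system with a new dissipation potential. We extend their theorem to a necessary and sufficient criterion in every dimension: a certain rotation set must depend cyclically monotonically on the force. We then show that the criterion is very restrictive in dimension $d\ge2$. For dissipation $|v|^p/p$ with $p\ne2$, it fails for every nonconstant $C^1$ wiggle. For quadratic dissipation, it holds for an open set of mobility matrices exactly when the wiggle depends on one linear coordinate. For a fixed mobility and a trigonometric polynomial, it holds exactly when the frequencies lie on mutually orthogonal lines. We also settle, for all power laws, the conjectured upper bound on the scalar contact potential.

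## 1. Setting and results

### 1.1 The model

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $1<p<\infty$ and $q=p/(p-1)$. Consider the gradient flow in $\mathbb R^d$

$$
D_vR(u,u/\varepsilon,\dot u)=-D_uE_\varepsilon(t,u),\qquad t\in[0,T],\tag{1}
$$

where

$$
E_\varepsilon(t,u)=E_0(t,u)+\varepsilon\kappa(u,u/\varepsilon),\qquad E_0(t,u)=\Phi(u)-\ell(t)\cdot u .
$$

We assume the following throughout.

* The functions $\Phi$, $\ell$ and $\kappa:\mathbb R^d\times\mathbb T^d\to\mathbb R$ are $C^1$. To exclude blow-up of solutions, $\Phi$ is bounded below and $\kappa$ is bounded.
* The function $R:\mathbb R^d\times\mathbb T^d\times\mathbb R^d\to[0,\infty)$ is continuous. Each $R(u,y,\cdot)$ is strictly convex, differentiable and zero at $0$. For constants $c,C>0$ and a modulus of continuity $\omega$,
$$
c|v|^p-C\le R(u,y,v)\le C(1+|v|^p),\qquad |R(u,y,v)-R(u',y,v)|\le\omega(|u-u'|)(1+|v|^p).
$$

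The Legendre transform $R^*(u,y,\xi)$ is then continuous, has $q$-growth and is strictly convex in $\xi$. Its derivative $D_\xi R^*$ is jointly continuous and vanishes at $\xi=0$. Put

$$
N_{u,\xi}(y,w)=R(u,y,w)+R^*\big(u,y,\xi-\nabla_y\kappa(u,y)\big),\qquad
J_\varepsilon(u,\xi)=\int_0^TN_{u,\xi}(u/\varepsilon,\dot u)\,dt .
$$

A *dissipation potential* is a function that is nonnegative, convex and lower semicontinuous in $v$, and zero at $v=0$. Following [DFM], the system *converges in the relaxed EDP sense* to $(\mathbb R^d,E_0,R_{\rm eff})$ if:

1. $J_\varepsilon$ Γ-converges in the weak×strong topology of $W^{1,p}\times L^q$ to $J_0(u,\xi)=\int_0^TM(u,\dot u,\xi)\,dt$, with $M(u,v,\xi)\ge\xi\cdot v$;
2. the *contact set* $\{(v,\xi):M(u,v,\xi)=\xi\cdot v\}$ is the graph of $\partial_vR_{\rm eff}(u,\cdot)$, where $R_{\rm eff}$ is a dissipation potential;
3. solutions of (1) with convergent initial data converge, along subsequences, to solutions of $-D_uE_0\in\partial_vR_{\rm eff}(u,\dot u)$.

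The definition also requires convergence of the energies and of the non-oscillating part of the force. Both are immediate for this model.

### 1.2 Previous results

The model goes back to Abeyaratne, Chu and James [ACJ]. The main theorem of Dondl, Frenzel and Mielke [DFM, §2.3] is relaxed EDP-convergence for $d=1$ and $R=R(u,v)$. They also conjectured that $M\le R_{\rm eff}+R^*_{\rm eff}$ [DFM, §5.4]. Mielke, Montefusco and Peletier [MMP] developed the notion under the name contact-EDP convergence, and proved it for a scalar model with oscillating quadratic dissipation. Later work on EDP-convergence, such as [PS, FM], treats other multiscale limits.

For $d=2$ and quadratic dissipation, Menon [Me] obtained averaging results for solutions and described resonance zones of the limit dynamics. Invariant measures and rotation sets are established tools in the averaging of ODEs [AV, BH]. These works concern the limit equation. I know of no earlier result that decides, for $d\ge2$, whether an effective dissipation potential exists.

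### 1.3 New results

Define the cell vector field on $\mathbb T^d$ by

$$
X_{u,\xi}(y)=D_\xi R^*\big(u,y,\xi-\nabla_y\kappa(u,y)\big).
$$

Call a probability measure $\mu$ *invariant* for $X$ if $\int X\cdot\nabla\phi\,d\mu=0$ for all $\phi\in C^1(\mathbb T^d)$. The *rotation set* is

$$
\rho(u,\xi)=\Big\{\int X_{u,\xi}\,d\mu:\ \mu\text{ invariant for }X_{u,\xi}\Big\}.
$$

Finally, set

$$
M(u,v,\xi)=\lim_{S\to\infty}\frac1S\inf\Big\{\int_0^SN_{u,\xi}(z,\dot z)\,ds:\ z(0)=0,\ z(S)=Sv\Big\}.\tag{2}
$$

**Theorem 1 (all dimensions).**

(i) $J_\varepsilon$ Γ-converges in the weak×strong topology to $J_0$, with the continuous integrand (2).

(ii) $M(u,v,\xi)\ge\xi\cdot v$, with equality if and only if $v\in\rho(u,\xi)$.

(iii) Solutions of (1) with convergent initial data converge uniformly, along subsequences, to solutions of $\dot u\in\rho(u,-D_uE_0(t,u))$.

(iv) Relaxed EDP-convergence holds if and only if $\rho(u,\cdot)$ is cyclically monotone for every $u$. In that case $\rho=\partial_\xi R_{\rm eff}^*$. This condition always holds when $d=1$.

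(v) Let $\kappa$ and $R$ be independent of $u$. Suppose a dissipation potential $\widehat R(v)$ has the following property: for $\Phi=0$ and every constant load $\ell=\xi$, all uniform limits of solutions of (1) satisfy $\xi\in\partial\widehat R(\dot u)$. Then relaxed EDP-convergence holds.

The case $d=1$ recovers the theorem of [DFM] and allows energy and dissipation to oscillate together. By (v), a failure of the criterion does not depend on the chosen notion of convergence. It means that no load-independent dissipation potential describes the limit solutions.

The proof of Theorem 1 combines classical homogenization with the minimizing-measure idea of Mather [Ma]. The main new results are the next two theorems, which analyse the criterion. Since the criterion is checked for each $u$ separately, we now take $R=R(v)$ and $\kappa\in C^1(\mathbb T^d)$, normalized to have mean zero.

**Theorem 2 (nonquadratic dissipation).** Let $d\ge2$ and $p\ne2$. Let $R$ be positively $p$-homogeneous, and let $R^*$ be $C^2$ with positive definite Hessian away from $0$. An example is $R(v)=|v|^p/p$. Then relaxed EDP-convergence holds if and only if $\kappa=0$.

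More strongly, if $\kappa\neq0$, no locally Lipschitz function $H$ on the exterior of a ball satisfies $\nabla H(\xi)\in\rho(\xi)$ almost everywhere.

For the quadratic case we need some notation. If $V\subset\mathbb R^d$ is a subspace spanned by integer vectors, let $\Pi_V$ be the operator that keeps only the Fourier modes in $V$. It is the average over translations by the subtorus $V^\perp/(V^\perp\cap\mathbb Z^d)$. For a line $L=\mathbb Rk_L$ with $k_L\in\mathbb Z^d$ primitive, write

$$
\kappa_L(y)=\Pi_L\kappa(y)=f_L(k_L\cdot y),\qquad f_L\in C^1(\mathbb T).
$$

Then $\kappa=\sum_L\kappa_L$ in $H^1$. Call $L$ *active* if $\kappa_L\ne0$. Call $\kappa$ a *laminate* if it has at most one active line.

For a symmetric positive definite mobility matrix $G$, write $\langle a,b\rangle=a\cdot Gb$ and $\|a\|^2=\langle a,a\rangle$. Call $\kappa$ *$G$-separable* if its active lines are mutually orthogonal for $\langle\cdot,\cdot\rangle$. Call $G$ *admissible* if relaxed EDP-convergence holds with $R^*(\xi)=\frac12\|\xi\|^2$.

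**Theorem 3 (quadratic dissipation).** Let $d\ge2$ and $\kappa\in C^1(\mathbb T^d)$.

(a) If $\kappa$ is $G$-separable, then $G$ is admissible. If $G$ is admissible, or merely if $\rho$ is monotone, then

$$
\|\nabla\kappa(y)\|^2=\sum_L\|\nabla\kappa_L(y)\|^2\quad\text{for a.e. }y.\tag{P}
$$

(b) Suppose $\kappa$ is a trigonometric polynomial, or $\kappa\in C^2$ has real Fourier coefficients that are all $\ge0$ or all $\le0$. Then $G$ is admissible if and only if $\kappa$ is $G$-separable.

(c) If $\kappa$ is a laminate, every $G$ is admissible. Otherwise, the admissible matrices lie in a proper linear subspace of the symmetric matrices.

(d) Let $d=2$. If there are exactly two active lines, $G$ is admissible if and only if they are $G$-orthogonal. If there are at least three, at most one $G$ is admissible, up to a scalar factor.

(e) For fixed $G$ and $1\le r\le\infty$, relaxed EDP-convergence fails on an open dense set of wiggles in $C^r(\mathbb T^d)$.

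One question remains open: I do not prove that admissibility of a single $G$ forces separability for an arbitrary $C^1$ wiggle.

**Theorem 4 (the conjecture of [DFM]).** Let $d=1$ and $R(v)=|v|^p/p$. Then

$$
M(v,\xi)\le\max\{R_{\rm eff}(v),R_{\rm eff}(-v)\}+R^*_{\rm eff}(\xi)\quad\text{for all }v,\xi.\tag{3}
$$

The conjectured bound $M(v,\xi)\le R_{\rm eff}(v)+R_{\rm eff}^*(\xi)$ holds for all $v,\xi$ if and only if $\kappa'$ and $-\kappa'$ have the same distribution under Lebesgue measure.

For example, the conjecture fails for every $p$ when $\kappa'(y)=\cos2\pi y+\cos4\pi y$, whose range is $[-9/8,2]$.

## 2. Proof of Theorem 1

### 2.1 Two classical tools

**Homogenization of curves** ([BD, Ch. 15]; see also [E]). Let $N:\mathbb T^d\times\mathbb R^d\to[0,\infty)$ be continuous and convex in its second variable, with $c|w|^p-C\le N(y,w)\le C(1+|w|^p)$. Then the limit $M(v)$ in (2) exists and is convex. On every bounded interval, $\int N(u/\varepsilon,\dot u)\,dt$ Γ-converges weakly in $W^{1,p}$ to $\int M(\dot u)\,dt$.

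We record two consequences.

**(H1)** For each $v$, there are paths on $[0,S]$ from $y_0$ to $y_0+Sv$ with action at most $S(M(v)+o(1))$ as $S\to\infty$, uniformly in $y_0$.

To construct one, move to a nearest lattice point in unit time. Follow an integer translate of an almost minimizer for time $S-2$, and move to the endpoint in unit time.

**(H2)** If $S_j\to\infty$ and $(z_j(S_j)-z_j(0))/S_j\to v$, then $M(v)\le\liminf_j S_j^{-1}\int_0^{S_j}N(z_j,\dot z_j)\,ds$.

To see this, translate by integer vectors so that $z_j(0)$ is bounded. Then apply coercivity, the Γ-liminf inequality and Jensen's inequality to $t\mapsto z_j(S_jt)/S_j$ on $[0,1]$.

**Superposition principle** ([AGS, Thm. 8.2.1], after embedding the torus in Euclidean space). Let $X$ be a continuous vector field on $\mathbb T^d$ with invariant measure $\mu$, and let $S>0$. Then there is a probability measure on the solutions of $\dot z=X(z)$ on $[0,S]$ whose time marginals all equal $\mu$.

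### 2.2 Γ-convergence

For $u$ in a bounded set, convexity and growth of $R^*$ give

$$
|N_{u,\xi}-N_{u,\xi'}|\le C(1+|\xi|+|\xi'|)^{q-1}|\xi-\xi'|.\tag{4}
$$

For $u,u',\xi$ in bounded sets, the assumptions give a modulus $\tilde\omega$ with

$$
|N_{u,\xi}-N_{u',\xi}|\le\tilde\omega(|u-u'|)(1+N_{u,\xi}).\tag{5}
$$

Both estimates pass to $M$ through (2). Also, $M$ is convex in $v$, and $0\le M\le C(1+|v|^p+|\xi|^q)$ locally uniformly in $u$. Hence $M$ is continuous, and $J_0$ is norm continuous on $W^{1,p}\times L^q$.

By (4) and Hölder's inequality, $J_\varepsilon(u,\cdot)$ and $J_0(u,\cdot)$ are Lipschitz on bounded subsets of $L^q$, uniformly in $\varepsilon$ and for bounded $\|u\|_\infty$. It therefore suffices to treat a fixed step function $\xi$. We use partitions of mesh $\delta$ into intervals $I_j=(t_j,t_{j+1})$ on which $\xi=\xi_j$ is constant.

*Lower bound.* Let $u_\varepsilon\rightharpoonup u$ in $W^{1,p}$, so that $u_\varepsilon\to u$ uniformly. By (5), the homogenization theorem on each $I_j$, and (5) for $M$,

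$$
\liminf_{\varepsilon\to0}J_\varepsilon(u_\varepsilon,\xi)\ge\sum_j\int_{I_j}M(u(t_j),\dot u,\xi_j)\,dt-o_\delta(1)\ge J_0(u,\xi)-o_\delta(1).
$$

Now let $\delta\to0$.

*Upper bound.* First let $u$ be piecewise affine, with slope $v_j$ on $I_j$. Rescaling (H1) gives curves $u^\delta_\varepsilon$ that agree with $u$ at all nodes and satisfy

$$
\limsup_{\varepsilon\to0}\int_{I_j}N_{u(t_j),\xi_j}(u^\delta_\varepsilon/\varepsilon,\dot u^\delta_\varepsilon)\,dt\le|I_j|\,M(u(t_j),v_j,\xi_j).
$$

For small $\varepsilon$, coercivity gives $\int_{I_j}|\dot u^\delta_\varepsilon|^p\le C|I_j|$, and hence $\|u^\delta_\varepsilon-u\|_\infty\le C\delta$. By (5),

$$
\limsup_{\varepsilon\to0} J_\varepsilon(u_\varepsilon^\delta,\xi)\le J_0(u,\xi)+o_\delta(1).
$$

A diagonal argument in $L^\infty\times L^q$, together with density and norm continuity of $J_0$, gives recovery sequences for all $(u,\xi)$. By coercivity they converge weakly in $W^{1,p}$. This proves (i).

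### 2.3 The contact set

Fix $u$ and $\xi$ and omit them from the notation. The Fenchel defect

$$
F(y,w)=N(y,w)-(\xi-\nabla\kappa(y))\cdot w
$$

is continuous and nonnegative. It vanishes exactly when $w=X(y)$. Since $\kappa$ is bounded, every path satisfies

$$
\int_0^SN(z,\dot z)\,ds=\int_0^SF(z,\dot z)\,ds+\xi\cdot(z(S)-z(0))+O(1).\tag{6}
$$

Thus $M(v)\ge\xi\cdot v$, and $\mathcal C=\{v:M(v)=\xi\cdot v\}$ is closed and convex.

Let $\rho_0$ be the set of all limits of $(z_j(S_j)-z_j(0))/S_j$, where $S_j\to\infty$ and $\dot z_j=X(z_j)$. It is nonempty by Peano's theorem. We claim that

$$
\mathcal C\subset\rho\subset\overline{\operatorname{conv}}\,\rho_0\subset\mathcal C.\tag{7}
$$

Let $v\in\mathcal C$ and take almost minimizers $z_S$ in (2). The normalized occupation measures of $(z_S,\dot z_S)$ on $\mathbb T^d\times\mathbb R^d$ have bounded $p$-th moments. A subsequence therefore converges to a probability measure $\nu$ with

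$$
\int w\,d\nu=v,\qquad\int w\cdot\nabla\phi(y)\,d\nu=0\quad\text{for all }\phi\in C^1(\mathbb T^d).
$$

By (6) and lower semicontinuity, $\int F\,d\nu=0$. So $w=X(y)$ holds $\nu$-almost everywhere. The $y$-marginal of $\nu$ is therefore invariant, and $v\in\rho$.

Next let $v=\int X\,d\mu\in\rho$ and $a\in\mathbb R^d$. By superposition, for each $S$ the vector $v$ is an average of the quotients $(z(S)-z(0))/S$ over solutions. Hence some solution satisfies $a\cdot(z(S)-z(0))/S\ge a\cdot v$. Letting $S\to\infty$ gives $v'\in\rho_0$ with $a\cdot v'\ge a\cdot v$. As $a$ is arbitrary, the second inclusion follows.

The third inclusion follows from (H2) and (6). This proves (ii).

In particular, $\rho$ has nonempty convex values and a closed graph. It is locally bounded by its definition.

### 2.4 Solutions and the criterion

*Proof of (iii).* For a solution of (1), put

$$
\xi_\varepsilon=\ell-\nabla\Phi(u_\varepsilon)-\varepsilon\nabla_u\kappa(u_\varepsilon,u_\varepsilon/\varepsilon).
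$$

Fenchel's equality and the chain rule give

$$
J_\varepsilon(u_\varepsilon,\xi_\varepsilon)=\int_0^T(\ell-\nabla\Phi(u_\varepsilon))\cdot\dot u_\varepsilon\,dt+O(\varepsilon).\tag{8}
$$

The right side is at most $C+C\|\dot u_\varepsilon\|_{L^1}$, so $u_\varepsilon$ is bounded in $W^{1,p}$. The same estimate on subintervals shows that solutions exist up to time $T$.

Along a subsequence, $u_\varepsilon\rightharpoonup u$, and $\xi_\varepsilon\to\xi=\ell-\nabla\Phi(u)$ uniformly. By (i) and (8), $\int(M(u,\dot u,\xi)-\xi\cdot\dot u)\,dt\le0$. Now (ii) gives $\dot u\in\rho(u,\xi)$ almost everywhere.

*Proof of (iv).* Necessity follows from (ii). Conversely, fix $u$ and suppose $\rho$ is cyclically monotone. By Rockafellar's theorem [R, Thm. 24.8], $\rho\subset\partial H$ for a closed proper convex function $H$. This function is finite everywhere because $\rho$ has nonempty values.

For a finite convex function, $\partial H(\xi)$ is the closed convex hull of the limits of gradients at nearby points [R, Thm. 25.6]. Since $\rho$ has a closed graph and convex values, it follows that $\rho=\partial H$.

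A Dirac mass at a critical point of $\kappa(u,\cdot)$ shows that $0\in\rho(0)$. Normalize $H(0)=0$. Then $H\geq0$, and $R_{\rm eff}=H^*$ is a dissipation potential. Parts (i)–(iii) now give relaxed EDP-convergence.

Let $d=1$. Invariance then means $X\mu=v\,dy$, where $v=\int X\,d\mu$. In particular, if $X>0$, then

$$
\rho=\Big\{\Big(\int_0^1\frac{dy}{X(y)}\Big)^{-1}\Big\}.\tag{9}
$$

Take $\xi_1<\xi_2$, with fields $X_1<X_2$, invariant measures $\mu_i$ and velocities $v_i$. If $v_1>0$, the identity $X_1\mu_1=v_1\,dy$ forces $X_1\ge0$. Then $v_2>0$, and by (9),

$$
\frac{v_1}{v_2}=\int\frac{X_1}{X_2}\,d\mu_1<1 .
$$

The case $v_2<0$ is symmetric. In the remaining case $v_1\le0\le v_2$. So $\rho$ is monotone, and on $\mathbb R$ this implies cyclic monotonicity.

*Proof of (v).* Let $v\in\rho_0(\xi)$ be realized by solutions $z_j$, with $z_j(0)$ bounded. Put $\varepsilon_j=T/S_j$. The equi-Lipschitz curves $\varepsilon_jz_j(t/\varepsilon_j)$ solve (1), and a subsequence converges uniformly to a curve $u$ with $u(T)-u(0)=Tv$.

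By hypothesis, $\dot u$ takes values in the closed convex set $\partial\widehat R^*(\xi)$. Hence $v$ lies in that set. By (7), $\rho\subset\partial\widehat R^*$, so $\rho$ is cyclically monotone and (iv) applies. ∎

## 3. Proof of Theorem 2

If $\kappa=0$, then $\rho=\{DR^*\}$ and Theorem 1 applies. Suppose that $\kappa\ne0$ and that $H$ exists. Put $U=H-R^*$. We will show that the increments of $U$ around a certain large trapezoid cannot add up to zero.

Along any segment in the domain of $H$,

$$
\int_0^1\min_{v\in\rho(\xi+t\zeta)}\zeta\cdot v\,dt\le H(\xi+\zeta)-H(\xi)\le\int_0^1\max_{v\in\rho(\xi+t\zeta)}\zeta\cdot v\,dt.\tag{10}
$$

Indeed, Fubini's theorem gives this for almost every translate of the segment. It extends to the segment itself by Fatou's lemma, since $\rho$ is locally bounded and has a closed graph.

**Step 1: radial increments.** Let $v=\int X\,d\mu\in\rho(\xi)$, where $X=DR^*(\xi-\nabla\kappa)$. Testing invariance with $\kappa$ gives $\int X\cdot\nabla\kappa\,d\mu=0$. By Euler's identity,

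$$
\xi\cdot v=\int(\xi-\nabla\kappa)\cdot X\,d\mu=q\int R^*(\xi-\nabla\kappa)\,d\mu.
$$

For large $|\xi|$, Taylor expansion about $\xi-\nabla\kappa$ gives

$$
R^*(\xi)=R^*(\xi-\nabla\kappa)+X\cdot\nabla\kappa+O(|\xi|^{q-2}).
$$

Integrating against $\mu$, we obtain $\xi\cdot(v-DR^*(\xi))=O(|\xi|^{q-2})$, uniformly over $v\in\rho(\xi)$. By (10), there is a constant $C_0$ such that

$$
|U(2\xi)-U(\xi)|\le C_0|\xi|^{q-2}\quad\text{for all large }|\xi|.\tag{11}
$$

**Step 2: increments near a resonance.** Choose an active line $L$. Put $k=k_L$ and $g=f_L'$. Then $\int_0^1 g=0$ and $\sigma^2:=\int_0^1g^2>0$.

Since $d\ge2$, we can choose a nonzero $w\in k^\perp$ such that

$$
\{m\in\mathbb Z^d:m\cdot w=0\}=\mathbb Zk.\tag{12}
$$

This only requires avoiding countably many proper subspaces of $k^\perp$. Let $e=DR(w)\ne0$, so that $DR^*(e)=w$. Put $A=D^2R^*(e)$ and $\gamma=k\cdot Ak>0$. For $\eta>\max g$, define

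$$
K(\eta)=\Big(\int_0^1\frac{ds}{\eta-g(s)}\Big)^{-1}.
$$

We claim that, for each such $\eta$,

$$
\sup_{v\in\rho(\lambda e+\eta k)}\big|\lambda^{2-q}\,k\cdot v-\gamma K(\eta)\big|\to0\qquad(\lambda\to\infty).\tag{13}
$$

By homogeneity, the cell field at the force $\lambda e+\eta k$ is

$$
X_\lambda=\lambda^{q-1}w+\lambda^{q-2}\big(A(\eta k-\nabla\kappa)+o(1)\big),\tag{14}
$$

uniformly in $y$ and locally uniformly in $\eta$. Let $\mu$ be a weak limit of invariant measures $\mu_\lambda$ along any sequence $\lambda\to\infty$.

By (14), $\int w\cdot\nabla\phi\,d\mu=0$ for every $\phi$. By (12), the Fourier coefficients of $\mu$ vanish outside $\mathbb Zk$. Hence $\int\psi\,d\mu=\int\Pi_L\psi\,d\mu$ for all continuous $\psi$.

Let $\bar\mu$ be the image of $\mu$ under $y\mapsto k\cdot y\in\mathbb T$. We have $k\cdot w=0$ and $\Pi_L\nabla\kappa=g(k\cdot y)k$. Therefore, for every $\chi\in C(\mathbb T)$,

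$$
\lambda^{2-q}\int\chi(k\cdot y)\,k\cdot X_\lambda\,d\mu_\lambda\to\gamma\int\chi(s)(\eta-g(s))\,d\bar\mu(s).
$$

If $\chi$ has mean zero, it has a periodic primitive, and the left side vanishes by invariance. Thus $(\eta-g)\bar\mu$ is a constant multiple of Lebesgue measure. The constant is $K(\eta)$ because $\bar\mu$ has mass one. Taking $\chi=1$ proves (13).

Similarly, $\lambda^{2-q}k\cdot DR^*(\lambda e+\eta k)\to\gamma\eta$. By (10), (13), (14) and dominated convergence, for $\max g<\eta_0<\eta_1$,

$$
\lambda^{2-q}\big[U(\lambda e+\eta_1k)-U(\lambda e+\eta_0k)\big]\to\gamma\int_{\eta_0}^{\eta_1}(K(s)-s)\,ds.\tag{15}
$$

**Step 3: the trapezoid.** Put $\xi_i=\lambda e+\eta_ik$ for $i=0,1$. By (11),

$$
\big|[U(2\xi_1)-U(2\xi_0)]-[U(\xi_1)-U(\xi_0)]\big|\le C_0\big(|\xi_0|^{q-2}+|\xi_1|^{q-2}\big).
$$

Divide by $\lambda^{q-2}$ and let $\lambda\to\infty$. Since $\eta_0>\max g>0$, (15) applies to both brackets. We obtain

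$$
\Big|2^{q-2}\int_{2\eta_0}^{2\eta_1}(K(s)-s)\,ds-\int_{\eta_0}^{\eta_1}(K(s)-s)\,ds\Big|\le\frac{2C_0|e|^{q-2}}{\gamma}.
$$

The right side does not depend on $\eta_1$. On the other hand, the geometric series gives $K(s)=s-\sigma^2/s+O(s^{-2})$. As $\eta_1\to\infty$, the left side is therefore

$$
|2^{q-2}-1|\,\sigma^2\log\eta_1+O(1).
$$

This is unbounded because $q\ne2$, a contradiction. ∎

## 4. Proof of Theorem 3

In this section the cell field is $X=G(\xi-\nabla\kappa)$.

### 4.1 Separability is sufficient

Let $\kappa=\sum_{j=1}^mf_j(k_j\cdot y)$, where the $k_j\in\mathbb Z^d$ are nonzero and mutually $G$-orthogonal. Complete them to a $G$-orthogonal basis $k_1,\dots,k_d$ of $\mathbb R^d$, and put $f_j=0$ for $j>m$. For $\xi=\sum_j\eta_jk_j$,

$$
k_j\cdot X=\|k_j\|^2\big(\eta_j-f_j'(k_j\cdot y)\big).
$$

Let $H_j$ be the effective dual potential given by Theorem 1(iv) for the scalar field $\eta-f_j'$. For $j\le m$, the map $y\mapsto k_j\cdot y$ sends invariant measures of $X$ to invariant measures of this scalar field. Hence every $v\in\rho(\xi)$ satisfies

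$$
k_j\cdot v\in\|k_j\|^2\,\partial H_j(\eta_j).
$$

For $j>m$ the same relation holds trivially, with $H_j(\eta)=\eta^2/2$.

It follows that $\rho\subset\partial H$ for the convex function $H(\xi)=\sum_j\|k_j\|^2H_j(\eta_j)$. So $G$ is admissible, and $R_{\rm eff}^*=H$.

### 4.2 Monotonicity implies (P)

**Step 1: a periodic orbit through every point.** Fix $n\in\mathbb Z^d\setminus\{0\}$, $y\in\mathbb R^d$ and $\tau>0$. Consider the equation

$$
z(s)=y+sn-\tau G\int_0^s\big(\nabla\kappa(z(t))-b\big)\,dt,\qquad b=\int_0^1\nabla\kappa(z(t))\,dt.
$$

Its right side maps $C([0,1];\mathbb R^d)$ continuously into a bounded equi-Lipschitz set. Schauder's theorem gives a solution. It satisfies $z(1)=z(0)+n$ and $|z(s)-y-sn|\le C\tau$.

Extend $z$ by $z(s+1)=z(s)+n$. Then $t\mapsto z(t/\tau)$ solves the cell equation for the force

$$
\xi(y,\tau)=\tau^{-1}G^{-1}n+b.
$$

Thus $n/\tau\in\rho(\xi(y,\tau))$. Periodicity of $\kappa$ gives

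$$
0=\int_0^1\nabla\kappa(z)\cdot z'\,ds=b\cdot n-\tau\int_0^1\|\nabla\kappa(z)-b\|^2ds.
$$

As $\tau\to0$, the last integral tends to the variance of $\nabla\kappa$ along the straight loop $s\mapsto y+sn$. This variance is the value at $y$ of

$$
V_n=\Pi_{n^\perp}\big(\|\nabla\kappa\|^2\big)-\|\nabla\Pi_{n^\perp}\kappa\|^2 .
$$

Consequently,

$$
\xi(y,\tau)\cdot n=\tau^{-1}\,n\cdot G^{-1}n+\tau V_n(y)+o(\tau).\tag{16}
$$

**Step 2: $V_n$ is constant.** Take two points $y,y'$ and define $\tau'$ by $1/\tau'=1/\tau+\tau^2$. The velocities $n/\tau'$ and $n/\tau$ differ by $\tau^2n$. Monotonicity of $\rho$ and (16) give

$$
0\le\big(\xi(y',\tau')-\xi(y,\tau)\big)\cdot n=\tau\big(V_n(y')-V_n(y)\big)+o(\tau).
$$

So $V_n(y')\ge V_n(y)$. Exchanging the points shows that $V_n$ is constant.

**Step 3: Fourier coefficients.** Fix $m\in\mathbb Z^d\setminus\{0\}$ and let $L=\mathbb Rm$. Choose $w$ as in (12), with $k=k_L$. Choose nonzero integer vectors $n_j\perp m$ whose directions converge to that of $w$.

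Each integer vector outside $L$ lies outside $n_j^\perp$ for large $j$. Hence $\nabla\Pi_{n_j^\perp}\kappa\to\nabla\kappa_L$ in $L^2$. The $m$-th Fourier coefficient of $V_{n_j}$ vanishes. Passing to the limit, we find that $\|\nabla\kappa\|^2$ and $\|\nabla\kappa_L\|^2$ have the same $m$-th coefficient.

By Parseval's identity, the series in (P) converges in $L^1$, and the two sides of (P) have the same mean. Only the term with $L=\mathbb Rm$ contributes to the $m$-th coefficient of the series. So all Fourier coefficients of the two sides agree. This proves (a).

### 4.3 Proof of (b)

By (a), it suffices to deduce separability from (P).

*Trigonometric polynomials.* We use an extremal-frequency argument of the kind used by Kozlov and Treshchev [KT] in their classification of integrable Hamiltonians on tori.

Let $S=-S\subset\mathbb Z^d\setminus\{0\}$ be the finite set of frequencies of $\kappa$. Identity (P) says that, for every $n\in\mathbb Z^d$,

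$$
\sum_{\substack{k,m\in S\text{ not collinear}\\ k+m=n}}\langle k,m\rangle\,\hat\kappa(k)\hat\kappa(m)=0.\tag{17}
$$

Choose $a\in S$ with maximal $\|a\|$. It is the unique maximizer of $\langle a,\cdot\rangle$ on $S$. Put $S'=S\setminus\mathbb Ra$, and suppose $S'$ is nonempty.

Choose a linear form $\theta$ that is injective on $S$, and so close to $\langle a,\cdot\rangle$ that it preserves all strict inequalities between the values of $\langle a,\cdot\rangle$ on $S$. Let $b$ maximize $\theta$ on $S'$. Then $b$ also maximizes $\langle a,\cdot\rangle$ on $S'$.

Every non-collinear pair $k,m$ has a member in $S'$. Hence $\theta(k+m)\le\theta(a+b)$, with equality only if $\{k,m\}=\{a,b\}$. Equation (17) at $n=a+b$ therefore gives $\langle a,b\rangle=0$.

Since $S'=-S'$, all of $S'$ is orthogonal to $a$. So (17) holds with $S'$ in place of $S$. Induction on the number of active lines proves separability.

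*Coefficients of one sign.* Identity (P) is unchanged under $\kappa\mapsto-\kappa$, so assume $\hat\kappa\ge0$. The continuous function $-\Delta\kappa$ has nonnegative Fourier coefficients. Evaluating its Fejér means at $0$ gives $\sum_k|k|^2\hat\kappa(k)<\infty$. Thus the $C^2$ norms of the $\kappa_L$ are summable, and (P) holds everywhere.

Each $\kappa_L$ is even. Hence $\nabla\kappa_L(0)=0$ and $D^2\kappa_L(0)=-a_L\,k_L\otimes k_L$, where $a_L>0$ for every active $L$. Evaluate (P) at $tx$, divide by $t^2$, and let $t\to0$. This gives

$$
\sum_{L\ne L'}a_La_{L'}\langle k_L,k_{L'}\rangle(k_L\cdot x)(k_{L'}\cdot x)=0 .
$$

Summing over the columns $x$ of $G^{1/2}$ yields

$$
\sum_{L\ne L'}a_La_{L'}\langle k_L,k_{L'}\rangle^2=0.
$$

So the active lines are mutually orthogonal.

### 4.4 Proofs of (c), (d) and (e)

Define the integrable matrix field

$$
B=\nabla\kappa\otimes\nabla\kappa-\sum_L\nabla\kappa_L\otimes\nabla\kappa_L .
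$$

Let $\mathcal G$ be the linear space of symmetric matrices $G$ with $\operatorname{tr}(GB)=0$ almost everywhere. By (a), every admissible matrix lies in $\mathcal G$.

*(c)* A laminate is $G$-separable for every $G$. Now let $L\ne L'$ both be active. The map $y\mapsto(k_L\cdot y,k_{L'}\cdot y)$ is onto $\mathbb R^2$, so $\nabla\kappa_L$ and $\nabla\kappa_{L'}$ are both nonzero on some nonempty open set.

Almost everywhere on that set, the sum in $B$ has rank at least two, whereas $\nabla\kappa\otimes\nabla\kappa$ has rank at most one. Thus $B\ne0$ on a set of positive measure, and $\mathcal G$ is a proper subspace.

*(d)* With exactly two active lines, (P) reads

$$
\langle k_L,k_{L'}\rangle\, f_L'(k_L\cdot y)\,f_{L'}'(k_{L'}\cdot y)=0,
$$

which forces orthogonality.

Now suppose there are at least three active lines and two non-proportional admissible matrices. Diagonalize them simultaneously as $a\otimes a+b\otimes b$ and $\alpha\,a\otimes a+\beta\,b\otimes b$, with $\alpha\ne\beta$. Then $a\otimes a\in\mathcal G$. With $h=a\cdot\nabla\kappa$ and $h_L=a\cdot\nabla\kappa_L$, this means

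$$
h^2=\sum_Lh_L^2\quad\text{a.e.}\tag{18}
$$

At most one line is perpendicular to $a$, so at least two of the $h_L$ are not identically zero. The set $O=\bigcup_L\{h_L\ne0\}\subset\mathbb R^2$ is therefore a union of open strips in at least two directions. It is connected, because non-parallel strips intersect.

By (18) and continuity, $h^2\ge h_L^2$ everywhere. So $h$ has a fixed strict sign on $O$. By (18), it vanishes almost everywhere outside $O$. This contradicts $\int_{\mathbb T^2}h=0$.

*(e)* By the Cauchy–Schwarz inequality and Parseval's identity, $\kappa\mapsto B$ is continuous from $H^1$ to $L^1$. Failure of (P) is therefore an open condition in $C^r$. By §4.3, (P) fails for every non-separable trigonometric polynomial. These are dense, since one can add arbitrarily small modes on two distinct non-orthogonal lines. ∎

**Examples.** No mobility is admissible for any of the following wiggles.

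* The triangular potential $\cos2\pi y_1+\cos2\pi y_2+\cos2\pi(y_1+y_2)$. It has three active lines in one plane, so (b) applies.
* A lattice sum of identical Gaussian wells in dimension $d\ge2$. Every line is active, and the Fourier coefficients have one sign.
* A nonconstant periodic array of bumps with disjoint compact supports in dimension $d\ge2$. Every hyperplane contains a zero of $\nabla\kappa$, so (P) would force every $f_L'$ to vanish.

## 5. Proof of Theorem 4

The case $\kappa=0$ is trivial. Otherwise put $g=\kappa'$, $g_-=\min g<0$, $g_+=\max g>0$, $H=R_{\rm eff}^*$ and $f(x)=x^{1-q}$. Integrals without limits are over $\mathbb T$.

For $\xi\in[g_-,g_+]$ the cell field has a zero, so $0\in\partial H(\xi)$ and $H(\xi)=0$. By (9),

$$
H'(P)=\Big(\int f(P-g)\Big)^{-1}\quad\text{for }P>g_+.\tag{19}
$$

The reflected formula holds for $P<g_-$. Thus replacing $g$ by $-g$ replaces $H(P)$ by $H(-P)$. Since $R$ is even, time reversal in the Γ-limit shows that $M(\cdot,\xi)$ is even.

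**Step 1: reduction of (3).** Put $H_\wedge(P)=\min\{H(P),H(-P)\}$. This function is even and nondecreasing on $[0,\infty)$. Its Legendre transform is $\max\{R_{\rm eff}(v),R_{\rm eff}(-v)\}$.

Let $M^*(P,\xi)$ be the Legendre transform of the finite convex function $M(\cdot,\xi)$. Then (3) follows once we show

$$
M^*(P,\xi)\ge H_\wedge(P)-H(\xi)\quad\text{for }P\ge0.\tag{20}
$$

Put $h_0=-\min_y|\xi-g(y)|^q/q$. For $h\ge h_0$, define

$$
Y_h=\big(|\xi-g|^q+qh\big)^{1/q},\qquad P(h,\xi)=\int Y_h .
$$

For $h>h_0$, a solution of $\dot z=Y_h(z)^{q-1}$ satisfies $N(z,\dot z)=Y_h(z)\dot z-h$. If $v$ is its mean velocity, (H2) gives $M(v,\xi)\le P(h,\xi)v-h$. Hence

$$
M^*(P(h,\xi),\xi)\ge h.
$$

A constant path gives $M(0,\xi)\le-h_0$, so $M^*(P,\xi)\ge h_0$ for every $P$. The map $h\mapsto P(h,\xi)$ is continuous and increases to infinity. Therefore (20) follows from

$$
H_\wedge(P(h,\xi))\le H(\xi)+h\quad\text{for all }h\ge h_0.\tag{21}
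$$

**Step 2: proof of (21) for $\xi>g_+$.** Put $Z_h=P(h,\xi)-g$. Then $Y_h$ and $Z_h$ have the same mean, and both are increasing functions of $x=\xi-g>0$. Their derivatives with respect to $x$ are $(x/Y_h)^{q-1}$ and $1$, respectively.

If $h>0$, then $Z_h>0$, and $Z_h-Y_h$ is increasing in $x$. Convexity of $f$ and Chebyshev's covariance inequality give

$$
\int f(Z_h)-\int f(Y_h)\ge\int f'(Y_h)(Z_h-Y_h)\ge0.
$$

If $h_0<h<0$, then $Y_h-Z_h$ is increasing in $x$ and has mean zero. In particular $\min Z_h\ge\min Y_h>0$. The same argument with the roles exchanged gives $\int f(Y_h)\ge\int f(Z_h)$.

In both cases $P(h,\xi)>g_+$. Since $\partial_hY_h=f(Y_h)$, formula (19) yields

$$
\frac d{dh}H(P(h,\xi))=\frac{\int f(Y_h)}{\int f(Z_h)}.
$$

This is at most $1$ for $h>0$ and at least $1$ for $h<0$. As $P(0,\xi)=\xi$, integration gives $H(P(h,\xi))\le H(\xi)+h$. This implies (21).

**Step 3: the remaining forces.** The case $\xi<g_-$ follows by replacing $(g,\xi)$ with $(-g,-\xi)$. By continuity, (21) also holds at $\xi=g_\pm$.

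For $\xi\in[g_-,g_+]$ we have $h_0=0$ and $H(\xi)=0$. For $h\ge0$, the value $Y_h$ is the $\ell^q$ norm of the vector $(\xi-g,(qh)^{1/q})$. Hence $P(h,\cdot)$ is convex, and

$$
P(h,\xi)\le\max\{P(h,g_-),P(h,g_+)\}.
$$

Monotonicity of $H_\wedge$ now gives (21). This proves (3).

**Step 4: the conjectured bound.** If $R_{\rm eff}$ is even, the conjectured bound is (3).

Conversely, assume the conjectured bound. Since $H$ is superlinear, every $v$ belongs to $\partial H(\xi)$ for some $\xi$. For this $\xi$,

$$
R_{\rm eff}(v)+H(\xi)=\xi v=M(v,\xi)=M(-v,\xi)\le R_{\rm eff}(-v)+H(\xi).
$$

As $v$ is arbitrary, $R_{\rm eff}$ is even. Thus the conjectured bound is equivalent to evenness of $H$.

If $g$ and $-g$ have the same distribution, then $H$ is even by (19). If $H$ is even, then

$$
\int(1-g/P)^{1-q}=\int(1+g/P)^{1-q}\quad\text{for all large }P.
$$

All binomial coefficients of the exponent $1-q<0$ are nonzero, so every odd moment of $g$ vanishes. Since $g$ is bounded, $g$ and $-g$ have the same distribution. ∎
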